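\documentclass[10pt]{amsart}

\usepackage{amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}
\numberwithin{figure}{section}
\theoremstyle{plain}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title{Distinguishing exotic symplectic structures with a circle action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Harris's theorem that two exotic six-dimensional
Liouville manifolds, one due to Maydanskiy and the other based on a construction
of Maydanskiy-Seidel, are not symplectomorphic.  Instead of computing an
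invariant of either manifold, we use embeddings into an affine threefold on
which a circle action rules out Lagrangian spheres.  The argument shows that
Maydanskiy's manifold cannot be obtained by attaching a 2-handle to any
Weinstein domain with vanishing second cohomology.
\end{abstract}

\maketitle

\section{Introduction}
A smooth manifold can carry several inequivalent Liouville structures, and the
usual way to tell them apart is to compute symplectic cohomology.  Our subject
is a pair of examples about which that invariant says nothing.

The exotic Liouville structures on Euclidean spaces found by Seidel-Smith
\cite{seidelsmith} and McLean \cite{mclean} have nonzero symplectic cohomology.
Maydanskiy \cite{maydanskiy} and Maydanskiy-Seidel \cite{maydanskiyseidel} later
used Lefschetz fibrations to build examples which are exotic for an opposite
reason: they lack a Lagrangian sphere that the standard structure has.  Harris
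\cite{harris} compared two manifolds of this second kind, described by the
diagrams in Figure \ref{fig:main} (we recall how to read these in Section
\ref{sec:lef}).

\begin{figure}[h!]
\begin{tikzpicture}[scale=0.85]
\foreach \x in {-1,0,1} \node at (\x,0) {$\times$};
\draw (0,0) circle (1);
\node at (0,-1.5) {$X_1$};
\begin{scope}[xshift=4cm]
\foreach \x in {0,...,4} \node at (\x,0) {$\times$};
\draw (0,0)--(3,0);
\draw (0,0) .. controls (1,-2) and (2,2) .. (3,0);
\node at (2,-1.5) {$X_2$};
\end{scope}
\end{tikzpicture}
\caption{}
\label{fig:main}
\end{figure}

Both are diffeomorphic to $T^*S^3$ with a 2-handle attached, and both have zero
symplectic cohomology.  The main theorem of \cite{harris} is

\begin{thm}[Harris]
\label{thm:main}
There is no symplectomorphism between $X_1$ and $X_2$.
\end{thm}

We shall deduce this from a statement in which the particular vanishing cycles
of $X_2$ play no part.

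\begin{thm}
\label{thm:general}
Let $W_0$ be a six-dimensional Liouville domain with connected boundary and
$H^2(W_0;\ZZ)=0$, and let $W$ be obtained from $W_0$ by attaching a Weinstein
2-handle.  Then $X_1$ is not symplectomorphic to the completion $\widehat W$.
\end{thm}

Symplectomorphisms are subject to no condition at infinity.  Harris also extends
his method to obtain $n+1$ distinct forms on $T^*S^3$ with $n$ 2-handles; we do
not revisit that extension here.

There are two existing approaches to Theorem \ref{thm:main}.  Following a
suggestion of Seidel, Harris shows that a small nonexact deformation creates a
Lagrangian sphere in $X_1$, but no homologically essential one in $X_2$.  The
second assertion is the hard one.  It requires nonexact wrapped Floer
cohomology, a spectral sequence, the exact triangle for Dehn twists and a
classification of twisted complexes.  The other approach comes from
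Murphy-Siegel \cite{murphysiegel}, who show that a twisted version of symplectic
cohomology is nonzero for $X_1$.  This rests on Siegel's computations in twisted
Fukaya categories \cite{siegel}, and it has to be combined with a vanishing
theorem for $X_2$.

We keep the idea of deforming the symplectic form, but we do no Floer theory on
either manifold.  We use instead the affine threefold
\[
Y=\left\{ab=(x^2y-\epsilon)(1-\delta x^2y)\right\}\subset\CC^4 .
\]
It has a circle action which rotates its holomorphic volume form, and this
prevents it from containing a Lagrangian sphere, even after the symplectic form
is deformed in the direction of a certain class $e_Y\in H^2(Y;\ZZ)$.  Every
compact subset of $X_1$ embeds in such a $Y$.  If $X_1$ were $\widehat W$, we
could reroute the 2-handle inside $Y$ so as to make $e_Y$ pull back to any class
we liked.  Deforming $Y$ would then create a Lagrangian sphere in it, which is
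the contradiction.

The general tools needed are Gromov's $h$-principle for subcritical isotropic
discs, and transversality and compactness for holomorphic curves, including one
use of neck stretching.  We never define a Floer cohomology group, nor glue or
orient any moduli spaces.

Several ingredients are borrowed.  The equation we use for $X_1$ is from
Casals-Murphy \cite{casalsmurphy}.  They also show that $\{ab=x^2y-\epsilon\}$
is the flexible $T^*S^3$, so our embedding is essentially an explicit form of
Murphy and Siegel's observation that $X_1$ is subflexible, although we make no
use of flexibility.  Obstructing Lagrangians by a circle action which shifts
their grading is an idea of Seidel \cite{seidelgraded}, and the way we avoid
disc bubbles is due to Welschinger \cite{welschinger}.  What we add is the
rerouting of the handle inside a manifold with such an action, together with
explicit formulae for the sphere and the embedding.

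Section \ref{sec:lef} describes the two manifolds and Section \ref{sec:deform}
writes down the Lagrangian sphere.  All the analysis is in Section
\ref{sec:circle}.  The embeddings are constructed in Section \ref{sec:embed} and
the theorems are proved in Section \ref{sec:end}.

\section{Lefschetz fibrations}
\label{sec:lef}

\subsection{Conventions}
Points of $\CC^4$ are written $P=(a,b,x,y)$.  Affine varieties carry the
restriction of the standard form $\omega=\frac12\sum d(|z_j|^2\,d\arg z_j)$, and
\[
\sigma=\frac12\,d\left(\frac{|z|^2}{1+|z|^2}\,d\arg z\right)
\]
is the Fubini-Study form on $\PP^1$, of area $\pi$.

Let $W$ be obtained from a Liouville domain $W_0$ by attaching a Weinstein
handle \cite{weinstein}.  The core of the handle is an isotropic disc $\Delta$
which meets $W_0$ only along $\partial\Delta$, where it is transverse to
$\partial W_0$.  The Liouville flow $\ell_T$ on $\widehat W$ multiplies the
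symplectic form by $e^T$.  Given a compact subset of $\widehat W$ and a
neighbourhood of $W_0\cup\Delta$, the map $\ell_{-T}$ takes the former into the
latter once $T$ is large.

In a diagram such as those of Figure \ref{fig:main}, the $m+1$ crosses are the
roots of a polynomial $p$, and they determine the $A_m$ Milnor fibre
$M_m=\{ab=p(x)\}$, which we truncate to a Liouville domain.  An arc $\gamma$
between two crosses determines the Lagrangian sphere
$\{x\in\gamma,\ |a|=|b|\}$, called its matching cycle.  The diagram stands for
the completed total space of the Lefschetz fibration with this fibre and these
vanishing cycles \cite[Section 16]{seidelbook}.  Equivalently, one attaches
Weinstein 3-handles to $M_m\times\DD$ along Legendrian lifts of the matching
cycles to $M_m\times\partial\DD$, and completes \cite[Section 8]{bee}.

\subsection{Maydanskiy's example}
We shall work throughout with the model
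\[
X=\{ab=x(xy-1)\}\subset\CC^4 .
\]

\begin{lem}
\label{thm:model}
\emph{(\cite[Section 4]{casalsmurphy})}
$X_1$ is symplectomorphic to $(X,\omega)$.
\end{lem}

We recall the computation.  The fibre of $x+y\colon X\to\CC$ over $c$ is
\[
ab=-x(x^2-cx+1).
\]
The leading coefficient of the cubic is constant, so the fibres degenerate only
when two roots collide, which happens at $c=\pm2$.  At $c=0$ the roots are $0$
and $\pm i$.  As $c$ moves along the real axis to $2$ or $-2$, the nonzero roots
move along the unit circle and meet at $1$ or $-1$.  The vanishing cycles are
therefore the matching cycles of the two halves of the unit circle, and this is
the diagram for $X_1$.  Hence $X$ and $X_1$ are deformation equivalent, and so
symplectomorphic \cite[Proposition 11.8]{ce}.

\subsection{The examples of Maydanskiy-Seidel}
Take $m+2$ crosses in a row.  As arcs, take the $m$ segments joining consecutive
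crosses among the first $m+1$, and one further arc lying in a disc around those
segments which excludes the last cross.  The manifold $X_2$ is an instance with
$m=3$.  The following lemma is all we need to know about it, and it holds for
every $m$ and every choice of the further arc.

\begin{lem}
\label{thm:handle}
$X_2$ is symplectomorphic to $\widehat W$ for some $W$ as in Theorem
\ref{thm:general}.
\end{lem}

\begin{proof}
The fibre $M_{m+1}$ is obtained from $M_m$ by attaching a 2-handle, and all the
vanishing cycles lie in the interior of $M_m$.  The corresponding 2-handle of
$M_{m+1}\times\DD$ is thus disjoint from the attaching spheres of the 3-handles,
and may be attached after them.  Let $W_0$ be the union of $M_m\times\DD$ and
the 3-handles.  Its boundary is connected, because it is a connected 6-manifold
built from handles of index at most 3.  Since $M_m$ is simply connected and the
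$m$ segments give a basis of $H_2(M_m;\ZZ)$, we have
$H_1(W_0;\ZZ)=H_2(W_0;\ZZ)=0$, and so $H^2(W_0;\ZZ)=0$.
\end{proof}

\section{Deformations of symplectic structures}
\label{sec:deform}
As $x$ and $xy-1$ have no common zero, there is a holomorphic map
\[
g_X=[a:x]=[xy-1:b]\colon X\to\PP^1 .
\]
Put $\eta_X=g_X^*\sigma$ and $U=\{P\in X:|P|<5\}$.  In this section we shall
prove a version of Harris's observation that deforming $X_1$ creates a
Lagrangian sphere.

\begin{thm}
\label{thm:sphere}
Let $\eta$ be a closed 2-form on $U$ which is cohomologous to $\eta_X|_U$.  For
all sufficiently small $t>0$, there is an embedded 3-sphere in $U$ on which
$\omega+t\eta$ vanishes.
\end{thm}

\begin{proof}
Suppose first that $\eta=\eta_X$, and let $0<t\leq1$.  The formula below is
modelled on the Harvey-Lawson smoothing of the cone over a torus
\cite{harveylawson}.  For $(x,z)\in\CC^2$, write $r=|x|^2$ and $q=|z|^2$, and
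set
\begin{equation}
\label{eqn:sphere}
a=xz,\qquad b=-\bar z\sqrt{r+\frac{t}{1+q}},\qquad y=\bar x\sqrt{1+q}.
\end{equation}
Then
\[
xy-bz=r\sqrt{1+q}+q\sqrt{r+\frac{t}{1+q}} .
\]
This function is smooth and proper, vanishes at the origin, and has positive
partial derivatives in $r$ and $q$.  Its level set $S=\{xy-bz=1\}$ is therefore
a star-shaped 3-sphere in $\CC^2$.  On $S$ we have $ab=x(xy-1)$, so
\eqref{eqn:sphere} maps $S$ to $X$.  The map is an embedding, since $x$ is one
of the coordinates and $g_X=[z:1]$.  Call its image $L_t$.

Where $xz\neq0$, we have $d\arg a=d\arg x+d\arg z$, $d\arg b=-d\arg z$ and
$d\arg y=-d\arg x$.  On this dense set the pullback of $2(\omega+t\eta_X)$ has
the primitive
\[
\left(|a|^2+|x|^2-|y|^2\right)d\arg x
+\left(|a|^2-|b|^2+\frac{tq}{1+q}\right)d\arg z ,
\]
and both coefficients vanish by \eqref{eqn:sphere}.  So $L_t$ is Lagrangian for
$\omega+t\eta_X$.  The equation of $S$ also gives $r\leq1$ and $q^2r\leq1$,
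hence $qr\leq1$.  Thus, on $L_t$,
\[
|P|^2=3qr+2r+\frac{tq}{1+q}\leq6 .
\]

In general, write $\eta=\eta_X+d\alpha$.  For small $t$, the forms
$\omega_\tau=\omega+t\eta_X+\tau t\,d\alpha$, with $0\leq\tau\leq1$, are
symplectic on $\{|P|\leq4\}$, and there the Moser vector fields defined by
$\omega_\tau(V_\tau,\cdot)=-t\alpha$ have size $O(t)$.  Their flow is then
defined on $\{|P|\leq3\}$ up to $\tau=1$, and it carries $L_t$ to the required
sphere.
\end{proof}

\section{Circle actions}
\label{sec:circle}
In this section we shall prove

\begin{thm}
\label{thm:nosphere}
Let $Y\subset\CC^N$ be a smooth affine threefold with a K\"ahler form $\Omega$,
not necessarily exact, and a nowhere vanishing holomorphic 3-form $\nu$.  Suppose
there is a Hamiltonian circle action $(\phi_\theta)_{\theta\in\RR/\ZZ}$ by
biholomorphisms such that $\phi_\theta^*\nu=e^{2\pi i\theta}\nu$.  Then
$(Y,\Omega)$ contains no Lagrangian sphere.
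\end{thm}

The reason, as in \cite{seidelgraded}, is that the action is an isotopy from a
graded Lagrangian to a shift of itself, whereas $H^*(S^3)$ is not periodic.  One
could make this precise with the Floer cohomology of \cite{fooo} or
\cite{welschinger}, but we shall give a direct argument which needs much less.

\subsection{Setup}
Suppose that $L\subset Y$ is a Lagrangian sphere.  The form $\nu$ shows that
$c_1(Y)=0$, and since $H^1(L)=0$, the Maslov class of $L$ vanishes.  Let $B$ be
the intersection of $Y$ with a large closed ball containing $L$ in its interior.
Almost complex structures $J$ will be $\Omega$-compatible and standard outside
$B$, and Hamiltonians will vanish outside $B$.  The maximum principle then keeps
all the nonconstant curves below inside $B$.

For a smooth function $G\colon\RR\times[0,1]\times Y\to\RR$, with Hamiltonian
vector field $V_G$, a \emph{$G$-solution} is a map $u\colon\RR\times[0,1]\to Y$
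with boundary on $L$ such that
\[
\partial_su+J\bigl(\partial_\theta u-V_G(s,\theta,u)\bigr)=0,\qquad
E(u)=\int|\partial_su|^2\,ds\,d\theta<\infty .
\]
We use the following standard facts
\cite{mcduffsalamon,oh,seidelbook}.

\begin{itemize}
\item If $G$ has compact support, then $u$ extends over $s=\pm\infty$ to a
disc.  Its Fredholm index is 3, whatever its homotopy class, because the Maslov
class vanishes.  Moreover
\begin{equation}
\label{eqn:energy}
E(u)\leq\int u^*\Omega+\|G\|,\qquad\text{where }
\|G\|=\int\max_Y|\partial_sG|\,ds\,d\theta .
\end{equation}

\item For fixed $J$, all $G$-solutions become regular after a small generic
change of $G$ supported in $[0,1]^2\times B$.  The same holds over the interior
of a path of functions $G$ with fixed endpoints, and evaluation maps can be made
transverse to countably many given smooth maps.  Multiple covers are not an
issue here, since $G$ depends on the point of the domain.

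\item A sequence of solutions with bounded energy, for a convergent sequence of
functions $G$, has a subsequence which converges to a solution up to the
bubbling of $J$-holomorphic spheres and discs.  The energy of the limit and the
areas of the bubbles obey the same bound.
\end{itemize}

\subsection{Disc bubbles}
The next lemma is a case of Welschinger's localization phenomenon
\cite[Section 4]{welschinger}.  In dimension six the proof is brief.

\begin{lem}
\label{thm:nodiscs}
For every $C>0$ there is a $J$ with the following properties.
\begin{enumerate}
\item No nonconstant $J$-holomorphic sphere of area at most $C$ meets $L$, and
$L$ bounds no nonconstant $J$-holomorphic disc of area at most $C$.
\item Up to reparametrization, there are only countably many simple
$J$-holomorphic spheres.
\end{enumerate}
\end{lem}

\begin{proof}
Identify a closed neighbourhood $D\subset\Int B$ of $L$ with a disc cotangent
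bundle of the round $S^3$.  Choose an almost complex structure which is
cylindrical near the boundary of a smaller disc bundle, and let $J_n$ be the
result of inserting a neck of length $n$ there.  In the limit we get a structure
$J_\infty$ on $Y\setminus L$ with a negative cylindrical end, whose closed Reeb
orbits correspond to the closed geodesics of $S^3$.

On $D$, the form $\Omega$ has a primitive vanishing on $L$.  By Stokes' theorem,
$D$ contains no nonconstant $J_n$-holomorphic sphere or disc, and no punctured
$J_\infty$-holomorphic curve of finite energy.  All such curves therefore pass
through $\Int B\setminus D$.  By choosing the almost complex structure
generically on that open set, we make the simple spheres regular for every $n$,
and likewise the simple punctured curves.  As $c_1(Y)=0$, unparametrized simple
spheres form a manifold of dimension zero, so every $J_n$ satisfies (2).

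In the complement of a $d$-dimensional Lagrangian, the expected dimension of the
space of spheres with $l\geq1$ negative punctures, asymptotic to the families of
the geodesics $\gamma_1,\ldots,\gamma_l$, is
\[
(d-3)(2-l)+\mu-\sum_i\ind(\gamma_i).
\]
Here $\mu$ is the Maslov index of the compactified surface and $\ind$ is the
Morse index \cite[Sections 2 and 3]{cieliebakmohnke}.  For us $d=3$ and $\mu=0$,
and every closed geodesic on the round $S^3$ has index at least 2.  The
dimension is negative, so there are no simple punctured spheres.  As every
punctured sphere covers a simple one, there are none at all.

If (1) failed for every $J_n$, the compactness theorem for neck stretching
\cite[Sections 10 and 11]{behwz} would give a limiting holomorphic building of
genus zero.  This building is connected and meets both $L$ and
$Y\setminus\Int D$, so one of its components is a punctured sphere in
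$Y\setminus L$.  Hence some $J_n$ satisfies (1).
\end{proof}

\subsection{Existence of solutions}
We now apply Gromov's cobordism argument \cite{gromov}, in the form used in
\cite{hofer,oh}.  Spheres are avoided by counting dimensions, as in
\cite{hofersalamon}.

\begin{lem}
\label{thm:exist}
Let $C$ and $J$ be as in Lemma \ref{thm:nodiscs}.  If $G$ has compact support
and $\|G\|<C$, then there is a $G$-solution of energy at most $C$.
\end{lem}

\begin{proof}
Suppose not.  Fix $p\in L$ and let $(G^\tau)_{\tau\in[0,1]}$ be a small generic
perturbation of the path $\tau G$, with the same endpoints and with
$\|G^\tau\|<C$.  Let $\MM$ be the space of pairs $(\tau,u)$, where $0<\tau<1$
and $u$ is a $G^\tau$-solution, in any homotopy class, with $u(-\infty)=p$.  It
is a manifold of dimension $1+3-3=1$.  The evaluation map
$\MM\times\RR\times(0,1)\to Y$ may be assumed transverse to the countably many
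simple $J$-holomorphic spheres.  Since $3+2<6$, it then misses every nonconstant
$J$-holomorphic sphere.

Let $\MM_0$ be the space of such pairs with $\int u^*\Omega=0$, where we now
allow $0\leq\tau\leq1$.  By \eqref{eqn:energy} its elements have energy at most
$\|G^\tau\|$.  By assumption there are none with $\tau=1$.  The only one with
$\tau=0$ is the constant map at $p$, which is regular.  So $\MM_0$ is a
1-manifold with exactly one boundary point, and it suffices to show that it is
compact.

Consider a sequence in $\MM_0$ converging, up to bubbling, to $(\tau,u)$.  Our
assumption excludes $\tau=1$.  If $\tau=0$, the energy tends to zero and nothing
bubbles.  Suppose that $0<\tau<1$.  Bubbling at a boundary point of the disc,
including $s=\pm\infty$, is excluded by Lemma \ref{thm:nodiscs}(1).  It follows
that $u(-\infty)=p$, so $(\tau,u)\in\MM$.  But then the interior of $u$ meets no
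nonconstant sphere, and there is no interior bubbling either.
\end{proof}

\subsection{Contradiction}
Choose a small Morse function $f$ on $L$, and a Hamiltonian isotopy
$\chi_\theta$ which moves $L$ through the graphs of $\theta\,df$.  For an
integer $k$, take a Hamiltonian generating $\phi_{k\theta}\circ\chi_\theta$, and
cut it off away from the trace of $L$ to get a compactly supported
$H\colon[0,1]\times Y\to\RR$.  As $\phi_k$ is the identity, the time-one chords
of $H$ from $L$ to itself are nondegenerate and correspond to the critical
points of $f$.

Let $\beta\colon\RR\to[0,1]$ be smooth and nondecreasing, equal to 0 for
$s\leq0$ and to 1 for $s\geq1$, and put
\[
G_\infty=\beta(s)H+G',
\]
where $G'$ is supported in $[0,1]^2\times B$.  A $G_\infty$-solution extends
over $s=-\infty$ and converges to a chord as $s\to+\infty$.  Since the Maslov
class vanishes, its Fredholm index depends only on the chord.  For $k=0$ the
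index is the Morse index of $\pm f$, and so lies between 0 and 3.  For general
$k$, the linearized boundary condition is changed by the insertion of a loop of
Lagrangian planes $D\phi_{k\theta}(T_pL)$.  Measured with $\nu$, this loop has
Maslov index $2k$, because $\phi_{k\theta}^*\nu^2=e^{4\pi ik\theta}\nu^2$.  All
the indices therefore change by the same amount $\pm2k$
\cite[Section 11]{seidelbook}.  We take whichever of $k=2$ and $k=-2$ makes them
all negative.

Now make $B$ large enough to contain the support of $H$, put $C=2\max|H|+1$ and
take $J$ from Lemma \ref{thm:nodiscs}.  Finally choose $G'$ generic with
$\|G'\|<1$.  Any $G_\infty$-solution would be regular and of negative index, so
there are none.

On the other hand, for $R\geq2$ the function $G_R=\beta(R-s)G_\infty$ has
compact support and $\|G_R\|\leq2\max|H|+\|G'\|<C$.  Lemma \ref{thm:exist} gives
$G_R$-solutions of energy at most $C$.  As $R\to\infty$, a subsequence of these
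converges on compact sets, up to bubbling, to a $G_\infty$-solution.  This
contradiction proves Theorem \ref{thm:nosphere}. \qed

\section{Symplectic embeddings}
\label{sec:embed}

\subsection{The target}
For $\epsilon,\delta\in(0,1)$, write $w=x^2y$ and let
\[
Y=Y_{\epsilon,\delta}=\{ab=(w-\epsilon)(1-\delta w)\}\subset\CC^4 .
\]
The two roots in $w$ are distinct and nonzero, so $Y$ is smooth.  Its equation
is irreducible, so it is connected.  As before, there is a holomorphic map
\[
g_Y=[a:w-\epsilon]=[1-\delta w:b]\colon Y\to\PP^1 ,
\]
and we put $\eta_Y=g_Y^*\sigma$.  Let $e_X$ and $e_Y$ be the pullbacks under
$g_X$ and $g_Y$ of the positive generator of $H^2(\PP^1;\ZZ)$, so that
$[\eta_X]=\pi e_X$ and $[\eta_Y]=\pi e_Y$ in real cohomology.

For any $x_0>0$, the set
\begin{equation}
\label{eqn:Sigma}
\Sigma=\{P\in Y: x=x_0,\ w\in[\epsilon,1/\delta],\ b=\bar a\}
\end{equation}
is a 2-sphere.  On it, $|a/(w-\epsilon)|^2=(1-\delta w)/(w-\epsilon)$ decreases
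from $\infty$ to $0$ as $w$ increases, so $g_Y|_\Sigma$ is a homeomorphism and
$e_Y(\Sigma)=\pm1$.  By taking $x_0$ large, we can make $\Sigma$ avoid any given
compact set.

\begin{lem}
\label{thm:target}
For every $t\geq0$, the manifold $(Y,\omega+t\eta_Y)$ contains no Lagrangian
sphere.
\end{lem}

\begin{proof}
The form is K\"ahler because $g_Y$ is holomorphic.  The unitary action
\[
\phi_\theta(a,b,x,y)=(a,b,e^{-2\pi i\theta}x,e^{4\pi i\theta}y)
\]
preserves $Y$ and satisfies $g_Y\circ\phi_\theta=g_Y$, so its moment map for
$\omega$ is also one for $\omega+t\eta_Y$.  The residue form
$\nu=a^{-1}da\wedge dx\wedge dy$ extends to a nowhere vanishing holomorphic form
on $Y$, and $\phi_\theta^*\nu=e^{2\pi i\theta}\nu$.  Now apply Theorem
\ref{thm:nosphere}.
\end{proof}

\subsection{\texorpdfstring{Embedding $X_1$}{Embedding X1}}

\begin{lem}
\label{thm:embed}
Every relatively compact open subset of $(X,\omega)$ embeds symplectically in
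$(Y_{\epsilon,\delta},\omega)$ for some $\epsilon$ and $\delta$.
\end{lem}

\begin{proof}
We use parallel transport.  Let $F_s$ be a smooth family of polynomials whose
vector of partial derivatives $\nabla F_s$ is nonzero along $F_s^{-1}(0)$.  The
flow of
\[
\xi_s=-\frac{\partial_sF_s}{|\nabla F_s|^2}\,\overline{\nabla F_s}
\]
carries these hypersurfaces into one another wherever it is defined.  It does so
symplectically, because $\xi_s$ is $\omega$-orthogonal to them.  We apply this
in three stages, moving the right-hand side of the equation for $ab$ as follows:
\[
x^2y-x\ \rightsquigarrow\ x^2y-x-\epsilon\ \rightsquigarrow\
x^2y-\epsilon\ \rightsquigarrow\ (x^2y-\epsilon)(1-\delta x^2y).
\]
On a relatively compact set, the flow exists throughout the first stage if
$\epsilon$ is small, and throughout the last if $\delta$ is then chosen small.

For the middle stage, take $F_s=ab-x^2y+sx+\epsilon$, with $s$ running from 1 to
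0.  We have
\[
a\,\partial_aF_s+x\,\partial_xF_s-y\,\partial_yF_s=F_s-\epsilon ,
\]
so $|P|\,|\nabla F_s|\geq\epsilon$ on $F_s^{-1}(0)$.  Also
$|\nabla F_s|\geq|\partial_yF_s|=|x|^2$.  Therefore
\[
|\xi_s|^2=\frac{|x|^2}{|\nabla F_s|^2}\leq\frac1{|\nabla F_s|}
\leq\frac{|P|}{\epsilon},
\]
and no flow line escapes to infinity.
\end{proof}

\subsection{Rerouting a 2-handle}
We need the relative form of Gromov's $h$-principle for subcritical isotropic
embeddings \cite[Section 12.4]{em}, in the following case.  Let $f$ be an
embedding of a 2-disc $\Delta$ in a symplectic 6-manifold, which is isotropic
near $\partial\Delta$ and has symplectic area zero.  Suppose that $Df$ is
homotopic to an isotropic monomorphism, through monomorphisms fixed near
$\partial\Delta$.  Then $f$ is isotopic to an isotropic embedding, by a
$C^0$-small isotopy fixed near $\partial\Delta$.

The hypothesis on $Df$ always holds.  Indeed, the space of 2-frames in $\RR^6$
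is 3-connected and the subspace of isotropic 2-frames is homotopy equivalent to
$U(3)/U(1)\cong SU(3)$, so the relative $\pi_2$ of this pair vanishes.

\begin{lem}
\label{thm:reroute}
Let $W$ be as in Theorem \ref{thm:general}, and let $\Delta$ be the core of its
2-handle.  Suppose that a neighbourhood of $W$ in $\widehat W$ admits a
symplectic embedding $j$ into $(Y,\omega)$.  Then, for every
$e\in H^2(\widehat W;\ZZ)$, some neighbourhood $N$ of $W_0\cup\Delta$ admits a
symplectic embedding $j'$ into $(Y,\omega)$ with $(j')^*e_Y=e|_N$.
\end{lem}

\begin{proof}
Since $H^2(W_0;\ZZ)=0$, the class $e-j^*e_Y$ on $W_0\cup\Delta$ is the image of
some $m\in H^2(W_0\cup\Delta,W_0;\ZZ)\cong\ZZ$.  Choose $\Sigma$ as in
\eqref{eqn:Sigma}, disjoint from $j(W)$ and oriented so that $e_Y(\Sigma)=1$.
The complement of $j(W_0)$ is connected, because $Y$ and $\partial W_0$ are.  In
this complement we may therefore form the connected sum of $j|_\Delta$ with a
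degree $m$ map $S^2\to\Sigma$.  By general position we get an embedding
$f\colon\Delta\to Y$ which equals $j$ near $\partial\Delta$ and meets $j(W_0)$
only along $\partial\Delta$.  The map $j|_{W_0}\cup f$ pulls $e_Y$ back to $e$.

As $j|_\Delta$ is isotropic and $\omega$ is exact, $f$ has area zero.  By the
$h$-principle we may assume that $f$ is isotropic, keeping the properties above.

Near $\partial\Delta$, the derivative of $j$ identifies the symplectic normal
bundle $T\Delta^{\omega}/T\Delta$ of $\Delta$ with that of $f(\Delta)$.  These
are complex line bundles, and the obstruction to extending the identification
over $\Delta$ is $m\,c_1(Y)(\Sigma)=0$.  The isotropic neighbourhood theorem
now extends $j|_{W_0}\cup f$ to a symplectic immersion $j'$ of a neighbourhood
of $W_0\cup\Delta$.  It is injective on that compact set, so it is an embedding
on a smaller neighbourhood $N$, which we choose to deformation retract onto
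$W_0\cup\Delta$.
\end{proof}

\section{\texorpdfstring{Distinguishing $X_1$ and $X_2$}{Distinguishing X1 and X2}}
\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Suppose that $X_1$ is symplectomorphic to $\widehat W$, and use Lemma
\ref{thm:model} to identify $\widehat W$ with $(X,\omega)$.  By Lemma
\ref{thm:embed}, a neighbourhood of $W$ embeds symplectically in some
$(Y,\omega)$.  Lemma \ref{thm:reroute}, with $e=e_X$, then gives a symplectic
embedding $j'\colon N\to Y$ such that $(j')^*\eta_Y$ is cohomologous to
$\eta_X|_N$.

Let $U\subset X$ be the relatively compact set of Section \ref{sec:deform}.
Using the Liouville flow of $\widehat W$, choose $T$ with
$\ell_{-T}(U)\subset N$, and consider the embedding
$\iota=j'\circ\ell_{-T}\colon U\to Y$.  Since $\ell_{-T}$ is homotopic to the
identity, $\eta=\iota^*\eta_Y$ is cohomologous to $\eta_X|_U$.  Moreover
\[
\iota^*\left(\omega+e^{-T}t\,\eta_Y\right)=e^{-T}(\omega+t\eta).
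\]
For small $t>0$, the image under $\iota$ of the sphere from Theorem
\ref{thm:sphere} is therefore a Lagrangian sphere in
$(Y,\omega+e^{-T}t\,\eta_Y)$.  This contradicts Lemma \ref{thm:target}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Combine Theorem \ref{thm:general} with Lemma \ref{thm:handle}.
\end{proof}

\begin{rmk}
The proof covers every manifold in the family of Section \ref{sec:lef} to which
$X_2$ belongs.  Taking $W_0$ to be the disc cotangent bundle of $S^3$, it also
recovers the six-dimensional case of Maydanskiy's theorem \cite{maydanskiy} that
$X_1$ is not the standard $T^*S^3$ with a 2-handle attached.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{bee}
F. Bourgeois, T. Ekholm and Y. Eliashberg, \emph{Effect of Legendrian surgery},
Geom. Topol. 16 (2012), 301--389.

\bibitem{behwz}
F. Bourgeois, Y. Eliashberg, H. Hofer, K. Wysocki and E. Zehnder,
\emph{Compactness results in symplectic field theory}, Geom. Topol. 7 (2003),
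799--888.

\bibitem{casalsmurphy}
R. Casals and E. Murphy, \emph{Legendrian fronts for affine varieties}, Duke
Math. J. 168 (2019), 225--323; arXiv:1610.06977.

\bibitem{ce}
K. Cieliebak and Y. Eliashberg, \emph{From Stein to Weinstein and back}, Amer.
Math. Soc., 2012.

\bibitem{cieliebakmohnke}
K. Cieliebak and K. Mohnke, \emph{Punctured holomorphic curves and Lagrangian
embeddings}, Invent. Math. 212 (2018), 213--295; arXiv:1411.1870.

\bibitem{em}
Y. Eliashberg and N. Mishachev, \emph{Introduction to the $h$-principle}, Amer.
Math. Soc., 2002.

\bibitem{fooo}
K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Lagrangian intersection Floer
theory: anomaly and obstruction}, Amer. Math. Soc., 2009.

\bibitem{gromov}
M. Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent.
Math. 82 (1985), 307--347.

\bibitem{harris}
R. M. Harris, \emph{Distinguishing between exotic symplectic structures},
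arXiv:1102.0517.

\bibitem{harveylawson}
R. Harvey and H. B. Lawson, \emph{Calibrated geometries}, Acta Math. 148 (1982),
47--157.

\bibitem{hofer}
H. Hofer, \emph{Lusternik-Schnirelman-theory for Lagrangian intersections}, Ann.
Inst. H. Poincar\'e Anal. Non Lin\'eaire 5 (1988), 465--499.

\bibitem{hofersalamon}
H. Hofer and D. Salamon, \emph{Floer homology and Novikov rings}, The Floer
memorial volume, Birkh\"auser, 1995, 483--524.

\bibitem{maydanskiy}
M. Maydanskiy, \emph{Exotic symplectic manifolds from Lefschetz fibrations},
arXiv:0906.2224.

\bibitem{maydanskiyseidel}
M. Maydanskiy and P. Seidel, \emph{Lefschetz fibrations and exotic symplectic
structures on cotangent bundles of spheres}, J. Topol. 3 (2010), 157--180.

\bibitem{mcduffsalamon}
D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology},
second edition, Amer. Math. Soc., 2012.

\bibitem{mclean}
M. McLean, \emph{Lefschetz fibrations and symplectic homology}, Geom. Topol. 13
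(2009), 1877--1944.

\bibitem{murphysiegel}
E. Murphy and K. Siegel, \emph{Subflexible symplectic manifolds}, Geom. Topol.
22 (2018), 2367--2401; arXiv:1510.01867.

\bibitem{oh}
Y.-G. Oh, \emph{Gromov-Floer theory and disjunction energy of compact Lagrangian
embeddings}, Math. Res. Lett. 4 (1997), 895--905.

\bibitem{seidelgraded}
P. Seidel, \emph{Graded Lagrangian submanifolds}, Bull. Soc. Math. France 128
(2000), 103--149.

\bibitem{seidelbook}
P. Seidel, \emph{Fukaya categories and Picard-Lefschetz theory}, European Math.
Soc., 2008.

\bibitem{seidelsmith}
P. Seidel and I. Smith, \emph{The symplectic topology of Ramanujam's surface},
Comment. Math. Helv. 80 (2005), 859--881.

\bibitem{siegel}
K. Siegel, \emph{Squared Dehn twists and deformed symplectic invariants},
arXiv:1609.08545.

\bibitem{weinstein}
A. Weinstein, \emph{Contact surgery and symplectic handlebodies}, Hokkaido Math.
J. 20 (1991), 241--251.

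\bibitem{welschinger}
J.-Y. Welschinger, \emph{Open strings, Lagrangian conductors and Floer functor},
arXiv:0812.0276.

\end{thebibliography}

\end{document}
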